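\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\Wren}{\mathbb{W}^{\rm ren}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\dettwo}{{\det}_2}
\DeclareMathOperator{\Tr}{Tr}

\title[A short proof of the classical field theory limit]
{A short proof of the classical field theory limit of bosonic Gibbs states in 2D and 3D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lewin, Nam and Rougerie proved that the Gibbs state of a Bose gas in two and three dimensions converges to a Wick-renormalized nonlinear Gibbs measure. Their theorem has three parts: convergence of the relative free energy, of all density matrices in the Hilbert--Schmidt norm, and of the relative one-body density matrix in the trace norm. We obtain the three parts together, by dominated convergence, from a Taylor expansion of a random one-body propagator. The remainder is controlled by Bochner's theorem and H\"older's inequality for Schatten norms. The proof uses no entropy or correlation inequality, no coherent states and no Brownian paths. The one-body Hamiltonian only needs to have a Hilbert--Schmidt inverse.
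\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\mu_0$ be the complex Gaussian measure with covariance $h^{-1}$, where $h>0$ is an operator such as $-\Delta+V$ on a domain of $\R^d$, and let $w$ be a potential of positive type. This paper is about the \emph{nonlinear Gibbs measure}
\[
d\mu(u)=z^{-1}e^{-\cD[u]}\,d\mu_0(u),\qquad
\cD[u]=\frac12\iint {:}|u(x)|^2{:}\;w(x-y)\;{:}|u(y)|^2{:}\,dx\,dy .
\]
For $d=2,3$ a typical field $u$ is not a function, and the colons stand for the subtraction of the infinite mean of $|u(x)|^2$.

\medskip
\noindent\textbf{Nonlinear Gibbs measures} come from constructive field theory~\cite{Nel66} and serve as invariant measures for nonlinear Schr\"odinger equations~\cite{Bou97}. They were derived from many-body quantum mechanics in~\cite{LNR15} for $d=1$, and in~\cite{FKSS17} for $d=2,3$ with a modified quantum state. The true Gibbs state in $d=2,3$ was treated independently by Lewin--Nam--Rougerie~\cite{LNR21} and Fr\"ohlich--Knowles--Schlein--Sohinger~\cite{FKSS22}.

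\medskip
\noindent\textbf{Main result.} Let $\Gamma_\lambda$ and $\Gamma_0$ be the interacting and free Gibbs states at temperature $1/\lambda$, with partition functions $\cZ(\lambda)$ and $\cZ_0(\lambda)$. We give a new proof of the main theorem of~\cite{LNR21}, namely that, as $\lambda\to0^+$,
\[
\boxed{\frac{\cZ(\lambda)}{\cZ_0(\lambda)}\to z,\qquad
k!\,\lambda^k\Gamma^{(k)}_\lambda\to\gamma_\mu^{(k)},\qquad
\lambda\big(\Gamma_\lambda^{(1)}-\Gamma_0^{(1)}\big)\to\gamma^{(1)}_\mu-\gamma^{(1)}_{\mu_0}.}
\]
Here $\gamma_\mu^{(k)}$ are the moments of $\mu$. The second limit holds in the Hilbert--Schmidt norm and the third in the trace norm.

\medskip
\noindent\textbf{Earlier proofs.} The proof in~\cite{LNR21} is variational. It combines a momentum cut-off and a quantitative de Finetti theorem with a delicate variance inequality. Another inequality of this kind was later derived from Stahl's theorem in~\cite{DNN25}. The proof in~\cite{FKSS22} decouples the interaction with a Gaussian field that is white in time, and then estimates a gas of Brownian loops and paths.

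The simplest proof known to us is due to Liang~\cite[Section~3]{Lia26a}; see also~\cite{Lia26b}. Working on the torus, he writes $\Gamma_0$ as a mixture of coherent states. He then bounds the free energy by the Golden--Thompson inequality on one side and a Berezin--Lieb inequality for the relative entropy on the other. For the first limit alone, this is about as short as our argument. The second limit needs three more ingredients: a trace-norm comparison with a trial state, a lemma of~\cite{LNR21} that passes from states to density matrices, and a kernel bound based on the positivity of the heat kernel. The third limit is not part of Liang's theorems. In~\cite{LNR21} it requires a further entropy inequality.

\medskip
\noindent\textbf{Method of proof.} We replace these separate arguments by a single estimate on one-body operators. As in~\cite{FKSS22}, the Hubbard--Stratonovich transformation turns the interacting gas into an average of free gases in a random imaginary potential. Each of them is described by one operator $U$, a perturbation of $e^{-\lambda h}$. We expand $U$ to first order in the potential. The remainder is a stationary random field integrated against a product of heat kernels. By Bochner's theorem this field is a superposition of plane waves, and plane waves act as unitary operators, which disappear in H\"older's inequality. The first-order term supplies the Wick counter-term exactly, and the three limits follow from the continuity of the regularized determinant.

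The representation itself is not new. Besides~\cite{FKSS22}, see~\cite{FP78} for an early use in Bose gases and~\cite{Sal21} for a discrete-time version with uniform bounds on the lattice. H\"older's inequality for such products of semigroups goes back to~\cite{GG69}, and regularized determinants are a classical way to absorb counter-terms~\cite{Sei75}. Our contribution is Proposition~\ref{pro:key} and the observation that it implies the whole theorem.

\section{Setting and definitions}

\subsection{Fock space formalism}
Let $\gH=L^2(\Omega)$ with $\Omega\subset\R^d$ open; the torus is identified with $(0,1)^d$. We write $\|\cdot\|_p$ for the norm of the Schatten class $\gS^p$ and $\|\cdot\|$ for the operator norm. Functions act on $\gH$ by multiplication, and $e_p(x)=e^{ip\cdot x}$. On the Fock space $\bigoplus_{N\ge0}\gH^{\otimes_sN}$ we put $\dG(A)=\bigoplus_N\sum_{i=1}^NA_i$ and $\cN=\dG(1)$. Tensor powers $A^{\otimes N}$ are always restricted to the symmetric space. The density matrices of an operator $B=\bigoplus_NB_N$ are
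\[
B^{(k)}=\sum_{N\ge k}\binom Nk\Tr_{k+1\to N}B_N,\qquad\text{so that}\quad B^{(0)}=\Tr B .
\]

\subsection{Quantum model}
The interaction is
\begin{equation}\label{eq:w}
w(x)=\int_{\R^d}e^{ip\cdot x}\,dm(p),\qquad m\ \text{a finite, positive, even measure.}
\end{equation}
On the torus, $m$ is carried by $2\pi\mathbb Z^d$. The one-body Hamiltonian may depend on $\lambda$: we are given self-adjoint operators $h_\lambda>0$ and $h>0$ with
\begin{equation}\label{eq:h}
h_\lambda^{-1},\,h^{-1}\in\gS^2,\qquad \lim_{\lambda\to0^+}\|h_\lambda^{-1}-h^{-1}\|_2=0 .
\end{equation}
Set
\[
U_0=e^{-\lambda h_\lambda},\qquad \gamma_0=U_0(1-U_0)^{-1},\qquad \varrho_0(x)=\gamma_0(x,x).
\]
The free state $\Gamma_0=\cZ_0(\lambda)^{-1}e^{-\lambda\dG(h_\lambda)}$ has $\cZ_0(\lambda)=\det(1-U_0)^{-1}$ and $\Gamma_0^{(1)}=\gamma_0$. The renormalized interaction is
\[
\Wren=\frac12\int\big|\dG(e_p)-\Tr[e_p\gamma_0]\big|^2\,dm(p).
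\]
It is a bounded multiplication operator on each $\gH^{\otimes_sN}$. The interacting Gibbs state is
\[
\boxed{\Gamma_\lambda=\cZ(\lambda)^{-1}e^{-\lambda\bH_\lambda},\qquad \bH_\lambda=\dG(h_\lambda)+\lambda\Wren,\qquad \cZ(\lambda)=\Tr e^{-\lambda\bH_\lambda}.}
\]

\subsection{Classical model}
Write $h=\sum_a\varepsilon_a|\varphi_a\rangle\langle\varphi_a|$, and let $P_J$ project onto $\varphi_1,\dots,\varphi_J$. Under $\mu_0$, the coefficients of $u=\sum_a\alpha_a\varphi_a$ are independent, with law $\pi^{-1}\varepsilon_ae^{-\varepsilon_a|\alpha_a|^2}d\alpha_a$. Put
\[
\rho_J=|P_Ju|^2-\int|P_Ju|^2\,d\mu_0,\qquad \cD_J[u]=\frac12\int\Big|\int_\Omega e_p\,\rho_J\Big|^2dm(p).
\]
Then $\cD\ge0$ is the limit of $\cD_J$ in $L^1(\mu_0)$ (Lemma~\ref{lem:D}), and
\[
\boxed{z=\int e^{-\cD}d\mu_0>0,\qquad d\mu=z^{-1}e^{-\cD}d\mu_0,\qquad \gamma_\mu^{(k)}=\int|u^{\otimes k}\rangle\langle u^{\otimes k}|\,d\mu(u).}
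\]
The last integral is defined through its matrix elements in the basis $(\varphi_a)$. We have $\gamma_{\mu_0}^{(1)}=h^{-1}$, and by convention $\gamma_\mu^{(0)}=1$.

\subsection{Standard facts}
We take the following for granted.
\begin{itemize}
\item[(F1)] \emph{H\"older's inequality}: $\|A_1\cdots A_r\|_1\le\prod_j\|A_j\|_{p_j}$ if $\sum_j1/p_j=1$; see~\cite[Chapter~2]{Sim05}.
\item[(F2)] The function $\dettwo(1-K)=\det(1-K)\,e^{\Tr K}$ extends continuously from $\gS^1$ to $\gS^2$. It is nonzero exactly when $1-K$ is invertible; see~\cite[Chapter~9]{Sim05}.
\item[(F3)] If $U\in\gS^1$ and $\|U\|<1$, then $\sum_{N}\Tr U^{\otimes N}=\det(1-U)^{-1}$. (Triangularize in finite dimensions, then approximate $U$ by $P_JUP_J$.)
\item[(F4)] \emph{Bochner's theorem}: a continuous positive-definite function on $\R^D$ is the Fourier transform of a finite positive measure.
\end{itemize}

\section{Main results}

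\subsection{General statement}

\begin{theorem}[\textbf{Classical field limit}]\label{thm:main}\mbox{}\\
Assume \eqref{eq:w} and \eqref{eq:h}. Then the following holds as $\lambda\to0^+$.

\smallskip
\noindent\textup{(\textbf{1})} \underline{Relative free energy:}
\[
\log\frac{\cZ(\lambda)}{\cZ_0(\lambda)}\longrightarrow\log z .
\]
\noindent\textup{(\textbf{2})} \underline{Density matrices:} for every $k\ge1$,
\[
\big\|k!\,\lambda^k\,\Gamma_\lambda^{(k)}-\gamma_\mu^{(k)}\big\|_2\longrightarrow0 .
\]
\noindent\textup{(\textbf{3})} \underline{Relative one-body density matrix:}
\[
\big\|\lambda\big(\Gamma_\lambda^{(1)}-\Gamma_0^{(1)}\big)-\big(\gamma_\mu^{(1)}-\gamma_{\mu_0}^{(1)}\big)\big\|_1\longrightarrow0 .
\]
\end{theorem}

We add two comments.

\smallskip
\noindent\textbf{1.} The case $h_\lambda=h$ contains the general statement~\cite[Theorem~4.2]{LNR21}. That theorem also assumes a bound on $[h,e_p]h^{-1/2}$, the positivity of the kernel of $e^{-th}$, and $\int|p|^2dm<\infty$. None of these is needed here. On the torus, the last one was already removed in~\cite{Lia26a} for (1) and (2).

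\smallskip
\noindent\textbf{2.} The method is tied to pair interactions of positive type. We do not recover the uniform convergence of Wick-ordered kernels from~\cite{FKSS22}, nor the three-body and attractive cases that variational methods reach~\cite{Lia26a,Lu26}.

\subsection{Homogeneous and inhomogeneous gases}
The two physical statements of~\cite{LNR21} are special cases. Let $\bW=\bigoplus_N\sum_{i<j}w(x_i-x_j)$. Expanding the square in $\Wren$ gives
\begin{equation}\label{eq:expand}
\bH_\lambda=\dG\Big(h_\lambda-\lambda\,w*\varrho_0+\frac\lambda2w(0)\Big)+\lambda\bW+E_0(\lambda),
\end{equation}
with $E_0(\lambda)=\frac\lambda2\iint\varrho_0(x)w(x-y)\varrho_0(y)\,dx\,dy$.

On the torus in dimension $d\le3$, take $h_\lambda=h=-\Delta+\kappa$ with $\kappa>0$. Then $\varrho_0$ is constant, and \eqref{eq:expand} equals $\dG(-\Delta)+\lambda\bW-\nu\cN+E_0$ with $\nu=\lambda\varrho_0\int w-\kappa-\lambda w(0)/2$. This gives~\cite[Theorem~3.1]{LNR21}.

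For a gas in $\R^d$ with a trap $V$ and chemical potential $\nu(\lambda)$, take $h_\lambda=-\Delta+V_\lambda$, where $V_\lambda$ solves the counter-term equation
\[
V_\lambda-\lambda\,w*\varrho_0+\frac\lambda2w(0)=V-\nu(\lambda).
\]
Then \eqref{eq:expand} equals $\dG(-\Delta+V)+\lambda\bW-\nu(\lambda)\cN+E_0$. The statement of~\cite[Theorem~3.4]{LNR21} takes $V_\lambda$ and its limit $V_0$ from the one-body analysis of~\cite[Section~5]{FKSS17}, quoted there as Theorem~3.3. That result provides $V_\lambda\ge\kappa+V/2$ with $\kappa>0$, and $(-\Delta+V_\lambda)^{-1}\to(-\Delta+V_0)^{-1}$ in $\gS^2$. So \eqref{eq:h} holds with $h=-\Delta+V_0$, and \cite[Theorem~3.4]{LNR21} follows from Theorem~\ref{thm:main}.

\section{Proof strategy}

\subsection{The auxiliary field}
Let $\beta(t,x)$ be a measurable, centered, real Gaussian field on $[0,1]\times\R^d$ with $\beta(0,\cdot)=0$ and covariance $\min(t,s)\,w(x-y)$. It exists because this kernel is continuous and positive semi-definite. For $n\ge2$, put
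\[
\sigma=\beta(1,\cdot),\qquad \sigma_j=\beta\big(\tfrac jn,\cdot\big)-\beta\big(\tfrac{j-1}n,\cdot\big),\quad 1\le j\le n .
\]
The $\sigma_j$ are independent copies of $\sigma/\sqrt n$, and their sum is $\sigma$. For a finite measure $\tau$ and for $Y\in\gS^2$, the formula for the covariance gives
\begin{gather}
\E\Big|\int\sigma\,d\tau\Big|^2=\int\Big|\int e_p\,d\tau\Big|^2dm(p),\qquad \E\|\sigma Y\|_2^2=w(0)\|Y\|_2^2,\label{eq:cov}\\
\E\exp\Big(i\int\sigma\,d\tau\Big)=\exp\Big(-\frac12\int\Big|\int e_p\,d\tau\Big|^2dm(p)\Big)\quad\text{if $\tau$ is real.}\label{eq:HS}
\end{gather}
In particular $\sigma h^{-1}\in\gS^2$, and $\sigma_jU_0^t=(\sigma_jU_0^{t/2})U_0^{t/2}\in\gS^1$ for $t>0$, almost surely.

\subsection{Two averages of free gases}
On the classical side we define
\[
K=i\sigma h^{-1},\qquad c=\dettwo(1-K)^{-1},\qquad G=h^{-1}(1-K)^{-1}.
\]
On the quantum side we use the random propagator
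\[
U=e^{i\lambda\sigma_n}U_0^{1/n}\cdots e^{i\lambda\sigma_1}U_0^{1/n}
\]
and define, omitting $n$ from the notation,
\[
K_\lambda=(U-U_0)(1-U_0)^{-1},\qquad
c_\lambda=\frac{\det(1-U_0)}{\det(1-U)}\,e^{-i\lambda\int\sigma\varrho_0},\qquad
G_\lambda=\lambda U(1-U)^{-1}.
\]
Up to normalization, the classical and quantum density matrices are $\E[c\,G^{\otimes k}]$ and $\lim_{n}\E[c_\lambda G_\lambda^{\otimes k}]$, and the integrands are uniformly bounded. To first order $U-U_0\approx i\lambda\sigma$ and $1-U_0\approx\lambda h$, which suggests that $K_\lambda\to K$. Everything will follow from a precise form of this limit.

\subsection{Organization of the proofs}
Section~\ref{sec:apriori} contains the classical formula and two elementary lemmas on $U_0$. Section~\ref{sec:quantum} contains the quantum formula. The limit $K_\lambda\to K$ is proved in Section~\ref{sec:key}, and Section~\ref{sec:end} concludes.

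\section{Classical measure and a priori bounds}\label{sec:apriori}

\subsection{Gibbs measure}
The first lemma is classical, and we include it for completeness.

\begin{lemma}[\textbf{Wick renormalization}]\label{lem:D}\mbox{}\\
The sequence $\cD_J$ converges in $L^1(\mu_0)$.
\end{lemma}

\begin{proof}
We have $\int e_p\rho_J=\sum_{a,b\le J}\langle\varphi_a,e_p\varphi_b\rangle(\overline{\alpha_a}\alpha_b-\delta_{ab}\varepsilon_a^{-1})$. The terms are orthogonal in $L^2(\mu_0)$, and their squared norms, summed over all $a,b$, give $\|h^{-1/2}e_ph^{-1/2}\|_2^2\le\|h^{-1}\|_2^2$. Hence $\int e_p\rho_J$ converges in $L^2(m\otimes\mu_0)$.
\end{proof}

\begin{proposition}[\textbf{Classical formula}]\label{pro:cl}\mbox{}\\
Almost surely, $1-K$ is invertible, $|c|\le1$ and $\|G\|_2\le\|h^{-1}\|_2$. For all $k\ge0$,
\[
z\,\gamma_\mu^{(k)}=k!\,\E\big[c\,G^{\otimes k}\big].
\]
\end{proposition}

\begin{proof}
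Let $S=P_J\sigma P_J$ and $K_J=iSh^{-1}=P_JKP_J$. By \eqref{eq:HS},
\[
e^{-\cD_J[u]}=\E\,e^{i\int\sigma\rho_J}=\E\,e^{i\langle u,Su\rangle-\Tr K_J}.
\]
Gaussian integration on $P_J\gH$, with the complex quadratic form $h-iS$, gives
\[
\int e^{i\langle u,Su\rangle-\Tr K_J}\,|(P_Ju)^{\otimes k}\rangle\langle(P_Ju)^{\otimes k}|\,d\mu_0(u)=k!\,c_J\,G_J^{\otimes k},
\]
where $c_J=\dettwo(1-K_J)^{-1}$ and
\[
G_J=P_Jh^{-1}(1-K_J)^{-1}=P_Jh^{-1/2}\big(1-ih^{-1/2}Sh^{-1/2}\big)^{-1}h^{-1/2}.
\]
The case $k=0$ shows that $|c_J|\le1$. Since $S$ is self-adjoint, the inverse in the last expression is a contraction, so $\|G_J\|_2\le\|h^{-1/2}\|_4^2=\|h^{-1}\|_2$.

Now $K_J\to K$ in $\gS^2$ almost surely. By (F2), $|\dettwo(1-K)|\ge1$, so $1-K$ is invertible, $c_J\to c$, and $G_J\to G$ in $\gS^2$. Take the expectation of the Gaussian integral and let $J\to\infty$. The right side converges in $\gS^2$ by dominated convergence. The matrix elements of the left side converge to those of $z\gamma_\mu^{(k)}$, because $e^{-\cD_J}\to e^{-\cD}$ in $L^2(\mu_0)$ and polynomials in the $\alpha_a,\overline{\alpha_a}$ are square integrable.
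\end{proof}

\subsection{Free gas}
Call \emph{word} any product $B_0U_0^{s_1}B_1\cdots U_0^{s_r}B_r$ with $\|B_j\|\le1$, $s_j\ge0$ and $s_1+\dots+s_r=1$. Both $U_0$ and $U$ are words, and so is the adjoint of a word. Every word has norm at most $\|U_0\|<1$.

\begin{lemma}[\textbf{H\"older bounds}]\label{lem:word}\mbox{}\\
For all words $V$ and $V'$,
\begin{gather*}
\|V^{\otimes N}\|_1\le\Tr U_0^{\otimes N},\qquad \|V(1-V')^{-1}\|_1\le\Tr\gamma_0,\\
\|V(1-V')^{-1}\|_2\le\|\gamma_0\|_2\le\lambda^{-1}\|h_\lambda^{-1}\|_2 .
\end{gather*}
\end{lemma}

\begin{proof}
The first bound is (F1) on $\gH^{\otimes_sN}$, with exponents $1/s_j$. Likewise, (F1) with exponents $\ell/s_j$ shows that a product of $\ell$ words has trace norm at most $\Tr U_0^\ell$. Expanding $(1-V')^{-1}$ in a geometric series gives the second bound, and also
\[
\|V(1-V')^{-1}\|_2^2=\sum_{a,b\ge0}\Tr\big[(VV'^a)^*\,VV'^b\big]\le\sum_{a,b\ge0}\Tr U_0^{a+b+2}=\|\gamma_0\|_2^2 .
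\]
Finally, $\gamma_0\le(\lambda h_\lambda)^{-1}$, and these two operators commute.
\end{proof}

\begin{lemma}[\textbf{Free limits}]\label{lem:free}\mbox{}\\
For every $\delta\in(0,1)$ and $Y\in\gS^2$, as $\lambda\to0^+$,
\[
\lambda^2\Tr\gamma_0\to0,\qquad
\sup_{\delta\le t\le1}\big\|\lambda U_0^t(1-U_0)^{-1}-h^{-1}\big\|_2\to0,\qquad
\|(1-U_0)Y\|_2\to0 .
\]
\end{lemma}

\begin{proof}
Let $M=\min(\lambda,h_\lambda^{-1})$. For every $J$ we have $\|M\|_2\le\lambda\sqrt J+\|h_\lambda^{-1}(1-P_J)\|_2$, so $\|M\|_2\to0$ by \eqref{eq:h}. For $y>0$ and $\delta\le t\le1$,
\[
\frac1{e^y-1}\le\frac2y\min\Big(1,\frac1y\Big),\qquad
\Big|\frac{e^{-ty}}{1-e^{-y}}-\frac1y\Big|\le C_\delta\min\Big(1,\frac1y\Big).
\]
With $y=\lambda h_\lambda$, these give $\lambda^2\Tr\gamma_0\le2\|h_\lambda^{-1}\|_2\|M\|_2$ and $\|\lambda U_0^t(1-U_0)^{-1}-h_\lambda^{-1}\|_2\le C_\delta\|M\|_2$. This proves the first two limits. Next, $\|(1-U_0)h^{-1}\|\le\lambda+\|h^{-1}-h_\lambda^{-1}\|\to0$ and $h^{-1}$ has dense range. So $U_0\to1$ strongly, which implies the third limit.
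\end{proof}

\section{Reduction to a one-body problem}\label{sec:quantum}

In this section $\lambda$ is fixed.

\begin{proposition}[\textbf{Quantum formula}]\label{pro:q}\mbox{}\\
We have $|c_\lambda|\le1$ and $\|G_\lambda\|_2\le\|h_\lambda^{-1}\|_2$. For all $k\ge0$,
\[
\frac{\cZ(\lambda)}{\cZ_0(\lambda)}\,\lambda^k\,\Gamma_\lambda^{(k)}=\lim_{n\to\infty}\E\big[c_\lambda G_\lambda^{\otimes k}\big]\qquad\text{in }\gS^1 .
\]
\end{proposition}

\begin{proof}
The two bounds follow from Lemma~\ref{lem:word} and (F3).

\medskip
\noindent\textbf{Step 1: Decoupling.} On $\gH^{\otimes_sN}$, put $H=\lambda\dG(h_\lambda)$ and $W=\lambda^2\Wren$. Formula \eqref{eq:HS} with $\tau=\lambda n^{-1/2}\big(\sum_{i=1}^N\delta_{x_i}-\varrho_0\,dx\big)$ reads
\[
e^{-W/n}=\E\big[e^{-i\lambda\int\sigma_j\varrho_0}\,(e^{i\lambda\sigma_j})^{\otimes N}\big].
\]
Since $e^{-H/n}=(U_0^{1/n})^{\otimes N}$ and the $\sigma_j$ are independent,
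\begin{equation}\label{eq:trotter}
\big(e^{-W/n}e^{-H/n}\big)^n=\E\big[e^{-i\lambda\int\sigma\varrho_0}\,U^{\otimes N}\big].
\end{equation}
The left side converges to $e^{-H-W}$ in $\gS^1$. This is Trotter's formula for Gibbs semigroups~\cite{NZ90}, which is elementary here because $W$ is bounded. Indeed, expanding each $e^{-W/n}$ gives the Dyson series
\[
\sum_{r\ge0}(-1)^r\int_{0<t_1<\dots<t_r<1}e^{-(1-t_r)H}W\cdots We^{-(t_2-t_1)H}We^{-t_1H}\,dt
\]
of $e^{-H-W}$, with each $t_i$ in the integrand replaced by $\lceil nt_i\rceil/n$. The integrands converge pointwise in $\gS^1$, and by (F1) their trace norms are at most $\|W\|^r\Tr e^{-H}$.

\medskip
\noindent\textbf{Step 2: Wick's formula.} Let $\mathbb U=\bigoplus_NU^{\otimes N}$ and $\gamma=U(1-U)^{-1}$. We claim that
\begin{equation}\label{eq:wick}
\mathbb U^{(k)}=\det(1-U)^{-1}\,\gamma^{\otimes k}.
\end{equation}
For $A$ bounded and $t$ small, $1-(1+tA)U=(1-tA\gamma)(1-U)$. Using (F3) twice,
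\begin{align*}
\sum_kt^k\Tr\big[A^{\otimes k}\mathbb U^{(k)}\big]&=\sum_N\Tr\big((1+tA)U\big)^{\otimes N}\\
&=\det(1-U)^{-1}\det(1-tA\gamma)^{-1}=\det(1-U)^{-1}\sum_kt^k\Tr\big[A^{\otimes k}\gamma^{\otimes k}\big].
\end{align*}
Taking $A=|f\rangle\langle g|$ proves \eqref{eq:wick}, since the vectors $f^{\otimes k}$ are total in $\gH^{\otimes_sk}$.

To conclude, apply $\binom Nk\Tr_{k+1\to N}$ to \eqref{eq:trotter}, sum over $N$, and use \eqref{eq:wick}. The sum commutes with $\E$ and with the limit $n\to\infty$. Indeed, by Lemma~\ref{lem:word} its terms are bounded in $\gS^1$ by $\binom Nk\Tr U_0^{\otimes N}$, and these numbers add up to $\cZ_0(\lambda)\Tr\gamma_0^{\otimes k}<\infty$.
\end{proof}

\section{Expansion of the propagator}\label{sec:key}

Here is the estimate on which the theorem rests.

\begin{proposition}[\textbf{One-body estimate}]\label{pro:key}\mbox{}\\
As $\lambda\to0^+$, uniformly in $n\ge2$,
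\begin{align}
\E\,\|K_\lambda-K\|_2^2&\to0,\label{eq:a}\\
\E\,\Big|\Tr K_\lambda-i\lambda\int\sigma\varrho_0\Big|^2&\to0,\label{eq:b}\\
\sup_{\|A\|\le1}\E\,\big|\lambda\Tr[AK_\lambda]\big|^2&\to0.\label{eq:c}
\end{align}
\end{proposition}

\begin{proof}
Write $U=U_0+L+R$, where
\[
L=i\lambda\sum_{j=1}^nU_0^{1-j/n}\,\sigma_j\,U_0^{j/n}
\]
is the first-order term.

\medskip
\noindent\textbf{Step 1: The remainder.} Let $T=U_0^{1/n}$ and let $B$ be bounded. For $x\in\Omega^n$, define
\[
\pi_B(x)=T(x_n,x_{n-1})\cdots T(x_2,x_1)\,(TB)(x_1,x_n).
\]
This is a cyclic product of $n\ge2$ Hilbert--Schmidt kernels, so $\pi_B\in L^1(\Omega^n)$. Whenever all the $f_jT$ are Hilbert--Schmidt,
\begin{equation}\label{eq:path}
\Tr\big[B\,f_nT\cdots f_1T\big]=\int_{\Omega^n}f_1(x_1)\cdots f_n(x_n)\,\pi_B(x)\,dx .
\end{equation}
Apply this to $U$, to $U_0$ and to each term of $L$. We find
\[
\Tr[BR]=\int_{\Omega^n}F(X(x))\,\pi_B(x)\,dx,\qquad F(s)=e^{is}-1-is,\quad X(x)=\lambda\sum_{j=1}^n\sigma_j(x_j).
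\]
The Gaussian field $X$ on $\R^{nd}$ is stationary and continuous in mean square, with variance $\lambda^2w(0)$. Since $F$ is Lipschitz, $F(X)$ is also stationary and continuous in mean square. By (F4),
\[
\E\big[F(X(x))\,\overline{F(X(y))}\big]=\int_{\R^{nd}}e^{iq\cdot(x-y)}\,dm_F(q)
\]
for a positive measure $m_F$ of total mass
\[
\E|F(X(0))|^2\le\tfrac14\,\E X(0)^4\le w(0)^2\lambda^4 .
\]
By \eqref{eq:path} again, $\int e^{iq\cdot x}\pi_B(x)\,dx=\Tr[BV_q]$, where $V_q=e_{q_n}T\cdots e_{q_1}T$ is a word. Taking $B=(1-U_0)^{-1}A$, we obtain for every bounded $A$ the identity
\begin{equation}\label{eq:bochner}
\boxed{\E\,\big|\Tr[AR(1-U_0)^{-1}]\big|^2=\int\big|\Tr[AV_q(1-U_0)^{-1}]\big|^2\,dm_F(q).}
\end{equation}
We first take $A=1$, and then sum over $A$ in an orthonormal basis of $\gS^2$. Lemmas~\ref{lem:word} and~\ref{lem:free} give
\begin{align}
\E\,\big|\Tr[R(1-U_0)^{-1}]\big|^2&\le w(0)^2\,(\lambda^2\Tr\gamma_0)^2\to0,\label{eq:R1}\\
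\E\,\big\|R(1-U_0)^{-1}\big\|_2^2&\le w(0)^2\,\lambda^2\|h_\lambda^{-1}\|_2^2\to0.\label{eq:R2}
\end{align}
Identity \eqref{eq:bochner} also holds with $U-U_0$ in place of $R$ and with $F(s)=e^{is}-1$. The mass of $m_F$ is then at most $w(0)\lambda^2$. Hence $\E|\lambda\Tr[AK_\lambda]|^2\le w(0)\|A\|^2(\lambda^2\Tr\gamma_0)^2$, which proves \eqref{eq:c}.

\medskip
\noindent\textbf{Step 2: The first-order term.} By cyclicity of the trace,
\[
\Tr[L(1-U_0)^{-1}]=i\lambda\sum_{j=1}^n\Tr[\sigma_j\gamma_0]=i\lambda\int\sigma\varrho_0 ,
\]
which is exactly the counter-term. Together with \eqref{eq:R1}, this proves \eqref{eq:b}.

In view of \eqref{eq:R2}, it remains to compare $L(1-U_0)^{-1}$ with $K$. Their difference is $i\sum_j\Lambda_{j/n}(\sigma_j)$, where
\[
\Lambda_t(f)=\lambda\,U_0^{1-t}f\,U_0^t(1-U_0)^{-1}-fh^{-1}.
\]
The terms of this sum are independent and centered. Each matrix element of $\Lambda_t(f)$ is the integral of $f$ against an $L^1$ function, so \eqref{eq:cov} gives
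\begin{equation}\label{eq:first}
\E\,\big\|L(1-U_0)^{-1}-K\big\|_2^2=\frac1n\sum_{j=1}^n\int\big\|\Lambda_{j/n}(e_p)\big\|_2^2\,dm(p).
\end{equation}
By Lemma~\ref{lem:word}, $\|\Lambda_t(e_p)\|_2\le\|h_\lambda^{-1}\|_2+\|h^{-1}\|_2$ for all $t\in[0,1]$ and all $p$. So the indices $j<\delta n$ contribute at most $C\delta$ to \eqref{eq:first}. For $\delta\le t\le1$ we use
\[
\|\Lambda_t(e_p)\|_2\le\big\|\lambda U_0^t(1-U_0)^{-1}-h^{-1}\big\|_2+\big\|(1-U_0)\,e_ph^{-1}\big\|_2 .
\]
By Lemma~\ref{lem:free}, this tends to $0$ for each $p$, uniformly in $t$. Dominated convergence in $p$, followed by $\delta\to0$, shows that \eqref{eq:first} tends to $0$ uniformly in $n$. This proves \eqref{eq:a}.
\end{proof}

\section{Conclusion of the proofs}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n=n(\lambda)\ge2$ be arbitrary. The factorization $1-U=(1-K_\lambda)(1-U_0)$ gives
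\begin{equation}\label{eq:factor}
c_\lambda=\frac{\exp\big(\Tr K_\lambda-i\lambda\int\sigma\varrho_0\big)}{\dettwo(1-K_\lambda)},\qquad
G_\lambda(1-K_\lambda)=\lambda\gamma_0+\lambda K_\lambda .
\end{equation}
By Lemma~\ref{lem:free}, $\lambda\gamma_0\to h^{-1}$ in $\gS^2$, and $1-K$ is invertible by Proposition~\ref{pro:cl}. So \eqref{eq:a}, \eqref{eq:b} and (F2) imply that $c_\lambda\to c$, and that $G_\lambda\to G$ in $\gS^2$, both in probability. These variables are uniformly bounded by Proposition~\ref{pro:q}. By dominated convergence,
\begin{equation}\label{eq:dom}
\E\,\big\|c_\lambda G_\lambda^{\otimes k}-c\,G^{\otimes k}\big\|_2^2\to0\qquad\text{for all }k\ge0 .
\end{equation}
Since $n(\lambda)$ was arbitrary, this limit is uniform in $n$. Propositions~\ref{pro:cl} and~\ref{pro:q} now give
\[
\frac{\cZ(\lambda)}{\cZ_0(\lambda)}\,k!\,\lambda^k\,\Gamma_\lambda^{(k)}\longrightarrow z\,\gamma_\mu^{(k)}\qquad\text{in }\gS^2 .
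\]
As $z>0$, the case $k=0$ is (1), and the cases $k\ge1$ then give (2).

For (3), we have $G_\lambda-\lambda\gamma_0=G_\lambda K_\lambda+\lambda K_\lambda$ by \eqref{eq:factor}, and $G-h^{-1}=GK$. The same two propositions, with $k=0$ and $k=1$, yield
\begin{align*}
\frac{\cZ(\lambda)}{\cZ_0(\lambda)}\,\lambda\big(\Gamma_\lambda^{(1)}-\Gamma_0^{(1)}\big)&=\lim_{n\to\infty}\Big(\E[c_\lambda G_\lambda K_\lambda]+\lambda\,\E[c_\lambda K_\lambda]\Big)\quad\text{in }\gS^1,\\
z\big(\gamma_\mu^{(1)}-\gamma_{\mu_0}^{(1)}\big)&=\E[c\,GK].
\end{align*}
By \eqref{eq:dom} and \eqref{eq:a}, the factors $c_\lambda G_\lambda$ and $K_\lambda$ converge in mean square in $\gS^2$. Hence $\E\|c_\lambda G_\lambda K_\lambda-c\,GK\|_1\to0$ by the Cauchy--Schwarz inequality. Finally, by duality and \eqref{eq:c},
\[
\big\|\lambda\,\E[c_\lambda K_\lambda]\big\|_1\le\sup_{\|A\|\le1}\E\,\big|\lambda\Tr[AK_\lambda]\big|\to0 .
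\]
Both limits are uniform in $n$. Together with (1), they prove (3).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bou97} J.~Bourgain, \emph{Invariant measures for the Gross--Piatevskii equation}, J. Math. Pures Appl. 76 (1997), 649--702.

\bibitem{DNN25} A.~Deuchert, P.~T.~Nam and M.~Napi\'orkowski, \emph{The Gibbs state of the mean-field Bose gas}, arXiv:2501.19396.

\bibitem{FKSS17} J.~Fr\"ohlich, A.~Knowles, B.~Schlein and V.~Sohinger, \emph{Gibbs measures of nonlinear Schr\"odinger equations as limits of many-body quantum states in dimensions $d\le3$}, Comm. Math. Phys. 356 (2017), 883--980.

\bibitem{FKSS22} J.~Fr\"ohlich, A.~Knowles, B.~Schlein and V.~Sohinger, \emph{The mean-field limit of quantum Bose gases at positive temperature}, J. Amer. Math. Soc. 35 (2022), 955--1030.

\bibitem{FP78} J.~Fr\"ohlich and Y.~M.~Park, \emph{Correlation inequalities and the thermodynamic limit for classical and quantum continuous systems}, Comm. Math. Phys. 59 (1978), 235--266.

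\bibitem{GG69} J.~Ginibre and C.~Gruber, \emph{Green functions of the anisotropic Heisenberg model}, Comm. Math. Phys. 11 (1969), 198--213.

\bibitem{LNR15} M.~Lewin, P.~T.~Nam and N.~Rougerie, \emph{Derivation of nonlinear Gibbs measures from many-body quantum mechanics}, J. \'Ec. polytech. Math. 2 (2015), 65--115.

\bibitem{LNR21} M.~Lewin, P.~T.~Nam and N.~Rougerie, \emph{Classical field theory limit of many-body quantum Gibbs states in 2D and 3D}, Invent. Math. 224 (2021), 315--444; arXiv:1810.08370.

\bibitem{Lia26a} H.~Liang, \emph{Nonlocal cubic density Gibbs measures from bosonic Gibbs states with three-body interactions}, arXiv:2607.23041.

\bibitem{Lia26b} H.~Liang, \emph{An upper-symbol approach to $\Phi^4_d$ limits of Bose gases}, arXiv:2609.26518.

\bibitem{Lu26} L.~L\"u, \emph{Focusing Hartree Gibbs measures from grand-canonical Bose gases in two and three dimensions}, arXiv:2612.24610.

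\bibitem{NZ90} H.~Neidhardt and V.~A.~Zagrebnov, \emph{The Trotter--Kato product formula for Gibbs semigroups}, Comm. Math. Phys. 131 (1990), 333--346.

\bibitem{Nel66} E.~Nelson, \emph{A quartic interaction in two dimensions}, in Mathematical Theory of Elementary Particles, MIT Press, 1966, 69--73.

\bibitem{Sal21} M.~Salmhofer, \emph{Functional integral and stochastic representations for ensembles of identical bosons on a lattice}, Comm. Math. Phys. 385 (2021); arXiv:2006.12281.

\bibitem{Sei75} E.~Seiler, \emph{Schwinger functions for the Yukawa model in two dimensions with space-time cutoff}, Comm. Math. Phys. 42 (1975), 163--182.

\bibitem{Sim05} B.~Simon, \emph{Trace Ideals and Their Applications}, second edition, American Mathematical Society, 2005.

\end{thebibliography}

\end{document}
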